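\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title[Irreducibility for the generic system on the sphere]{An elementary proof of irreducibility for the generic superintegrable system on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iliev proved that the symmetry algebra of the generic quantum superintegrable system on the $d$-sphere acts irreducibly on the span of the $d$-variable Jacobi polynomials of a given total degree. We give a short proof of this theorem, for the same parameters, by comparing lowest and highest terms of polynomials. It needs neither the action of the symmetries on the Jacobi basis nor induction on the dimension. It also shows that $d$ of the symmetries already act irreducibly, and it yields the exact set of parameters for which irreducibility holds.
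\end{abstract}

\maketitle

\section{Introduction}\label{se1}

A quantum Hamiltonian in $d$ dimensions is called superintegrable if it has $2d-1$ algebraically independent symmetries, itself included; see the survey \cite{MPW}. The symmetries preserve each energy level, and they account for all of its degeneracy when they act on it irreducibly. A central example is the generic system on the sphere $\Sset^d$, whose Hamiltonian is
$$\cH=\Delta_{\Sset^d}+\frac{b_1}{y_1^2}+\cdots+\frac{b_{d+1}}{y_{d+1}^2}.$$

Representations of its symmetry algebra were constructed by Kalnins, Miller and Post for $d=2,3$ in \cite{KMP1,KMP2}, and were studied in all dimensions in \cite{DGVV,I1}. Iliev \cite{I2} proved that, under mild conditions on the parameters, the Jacobi polynomials of total degree $n$ in $d$ variables span an irreducible module. For $d=2$, his proof rests on an explicit three-term formula, of Racah type, for the action of one symmetry on the Jacobi basis. The general case follows by induction on $d$, using the joint spectrum of the Jucys--Murphy elements and two embeddings of smaller symmetry algebras. Related irreducibility theorems for braid groups acting on tensor products of Verma modules were obtained by Jackson and Kerler \cite{JK} and, through a Howe duality, by Lacabanne, Tubbenhauer and Vaz \cite{LTV}.

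The purpose of this note is to prove Iliev's theorem directly, in all dimensions at once. We show that a nonzero submodule contains a polynomial which does not vanish at the origin, then a polynomial of degree $n$ in $x_1+\cdots+x_d$, and then everything. The main observation is that, on an energy level, the eigenvalue equation turns one Jucys--Murphy element into an operator which never lowers degrees. A polynomial in this operator is then evaluation at the origin times a fixed vector. The Jacobi basis enters only in identifying the module. The explicit formulas in \cite{I1,I2} for the action on this basis are neither used nor rederived.

The general scheme, an operator of rank one together with a cyclic vector, is well known. It underlies the classical treatment of spherical harmonics through zonal functions, and Norton's irreducibility test \cite{HR}. The closest use of it that we know is by Huang and Bockting-Conrad \cite[Section~4]{HB}. They found the exact irreducibility criterion for the Racah algebra, which corresponds to $d=2$, by applying a product of shifts of one generator to explicit bidiagonal matrices.

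Section~\ref{se2} fixes the notation. In Section~\ref{se3} we state the theorem, recall why the Jacobi polynomials span a module, and prove that it is irreducible. In Section~\ref{se4} we show that the conditions used in the proof are necessary. The only outside result needed in the proofs is the orthogonality of the Jacobi polynomials in one variable.

\section{The model in polynomial form}\label{se2}

Let $d\geq 2$ and $\ga=(\ga_1,\dots,\ga_{d+1})\in\Cset^{d+1}$. We work with polynomials in $x=(x_1,\dots,x_d)$, and $\Pi_n$ denotes the space of those of total degree at most $n$, with $\Pi_{-1}=\{0\}$. We write $|x|=x_1+\cdots+x_d$ and $\pd_j=\pd/\pd x_j$ for $j\leq d$, and we adopt the conventions
$$x_{d+1}=1-|x|,\qquad \pd_{d+1}=0.$$
After the substitution $x_i=y_i^2$, $b_i=\frac14-\ga_i^2$ and a gauge transformation \cite[Section~2]{I2}, the second-order symmetries of $\cH$ become, up to additive and multiplicative constants,
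\begin{equation}\label{2.1}
\cL_{i,j}=\cL_{j,i}=x_ix_j(\pd_i-\pd_j)^2+\big[(\ga_i+1)x_j-(\ga_j+1)x_i\big](\pd_i-\pd_j),
\end{equation}
where $1\leq i<j\leq d+1$. The Hamiltonian becomes $\cL=\sum_{i<j}\cL_{i,j}$. The \emph{symmetry algebra} $\fA_d(\ga)$ is the algebra generated by the operators \eqref{2.1}. It preserves every $\Pi_n$.

For $j\leq d$ put $\cD_j=x_j\pd_j^2+(\ga_j+1)\pd_j$, and let
$$\cD=\sum_{j=1}^d\cD_j,\qquad \cE=\sum_{j=1}^d x_j\pd_j,\qquad \si_k=\ga_k+\cdots+\ga_{d+1}+d+1-k.$$
The operator $\cD_j$ lowers degrees by one, and $\cE$ multiplies a homogeneous polynomial by its degree. Collecting terms in \eqref{2.1} gives
\begin{align}
\cL_{j,d+1}&=(1-|x|)\cD_j-(\ga_{d+1}+1)x_j\pd_j,\label{2.2}\\
\cL&=\cD-\cE(\cE+\si_1).\label{2.3}
\end{align}
In particular,
\begin{equation}\label{2.4}
(\cL-\la_k)\Pi_k\subset\Pi_{k-1},\qquad\text{where }\la_k=-k(k+\si_1).
\end{equation}
The energy levels are the spaces
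$$\cK_n=\{f\in\Pi_n:\cL f=\la_nf\}.$$

\section{Modules for the $d$-sphere}\label{se3}

\subsection{Construction of the module}\label{ss3.1}

With $(a)_m=a(a+1)\cdots(a+m-1)$, the Jacobi polynomials in one variable, normalized as in \cite{I2}, are
$$p_m^{(\alpha,\beta)}(2u-1)=\frac{(\alpha+1)_m}{(\beta+1)_m}\sum_{r=0}^m\frac{(-m)_r(m+\alpha+\beta+1)_r}{r!\,(\alpha+1)_r}(1-u)^r.$$
The coefficient of $u^m$ is $(m+\alpha+\beta+1)_m/(\beta+1)_m$. For $\alpha,\beta>-1$ they are orthogonal on $(0,1)$ with weight $u^\beta(1-u)^\alpha$.

The conditions imposed in \cite[(5.3)]{I2} read
\begin{equation}\label{3.1}
\ga_k\notin\{-1,-2,\dots\}\quad\text{and}\quad\si_k\notin\{-1,-2,\dots\}\qquad\text{for }k=1,\dots,d+1.
\end{equation}
For $\nu\in\Nset_0^d$ set $N_k=\nu_{k+1}+\cdots+\nu_d$ and $\rho_k=1-x_1-\cdots-x_{k-1}$, and define
\begin{equation}\label{3.2}
P_\nu(x)=\prod_{k=1}^d\rho_k^{\nu_k}\,p_{\nu_k}^{(\si_{k+1}+2N_k,\,\ga_k)}\left(\frac{2x_k}{\rho_k}-1\right).
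\end{equation}
Let $\cV_n^d(\ga)$ be the span of the $P_\nu$ with $|\nu|=n$. The theorem to be proved is the following.

\medskip
\noindent\textbf{Theorem} (Iliev \cite{I2})\textbf{.} \emph{If $\ga$ satisfies \eqref{3.1}, then $\cV_n^d(\ga)$ is an irreducible $\fA_d(\ga)$-module for every $n\in\Nset_0$.}
\medskip

We first check that $\cV_n^d(\ga)=\cK_n$ and that this space is a module. These facts are classical \cite{DX,KMT}, and we include the usual argument to cover all parameters in \eqref{3.1}.

The $k$th factor in \eqref{3.2} is a polynomial in $x_1,\dots,x_k$ of degree at most $\nu_k$. It contains $x_k^{\nu_k}$ with coefficient $(\si_k+\nu_k+2N_k)_{\nu_k}/(\ga_k+1)_{\nu_k}$, which is nonzero by \eqref{3.1}. Hence $x^\nu$ is the leading monomial of $P_\nu$ in the lexicographic order with $x_d>\cdots>x_1$, and the $P_\nu$ with $|\nu|\leq n$ form a basis of $\Pi_n$.

Suppose for a moment that all $\ga_k>0$, and consider the weight $w=\prod_{k=1}^{d+1}x_k^{\ga_k}$ on the simplex $x_1,\dots,x_{d+1}\geq0$. In the variables $u_k=x_k/\rho_k\in(0,1)$ we have
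$$P_\nu=\prod_{k=1}^d(1-u_k)^{N_k}p_{\nu_k}^{(\si_{k+1}+2N_k,\,\ga_k)}(2u_k-1),\qquad
w\,dx=\prod_{k=1}^du_k^{\ga_k}(1-u_k)^{\si_{k+1}}du_k.$$
Two distinct polynomials $P_\nu$ are therefore orthogonal: integrate in $u_k$, where $k$ is the last place at which their indices differ. Thus $\cV_n^d(\ga)$ is the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. Since
$$\cL_{i,j}f=w^{-1}(\pd_i-\pd_j)\big[x_ix_jw\,(\pd_i-\pd_j)f\big]$$
and $w$ vanishes on the boundary, $\cL_{i,j}$ is symmetric, so it preserves this complement. By \eqref{2.4}, $\cL$ acts on the complement as the scalar $\la_n$. As this holds for every $n$,
\begin{equation}\label{3.3}
\cL P_\nu=\la_{|\nu|}P_\nu\qquad\text{and}\qquad[\cL,\cL_{i,j}]=0.
\end{equation}

The first identity in \eqref{3.3} is rational in $\ga$ and the second is polynomial. So the first holds under \eqref{3.1}, and the second holds for all $\ga$. In particular $\cK_n$ is always a module. Under \eqref{3.1} the numbers $\la_k$ are distinct, since $\la_n-\la_k=(k-n)(k+n+\si_1)$, and therefore $\cV_n^d(\ga)=\cK_n$.

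\subsection{Irreducibility}\label{ss3.2}

In this subsection we assume only that
\begin{equation}\label{3.4}
(\ga_i+1)_n\neq0\ \text{ for }1\leq i\leq d+1,\qquad \la_k\neq\la_n\ \text{ for }0\leq k<n,
\end{equation}
which follows from \eqref{3.1}. By \eqref{2.4} and \eqref{3.4}, the operator $\cL-\la_n$ maps $\Pi_n$ into $\Pi_{n-1}$ and is invertible on $\Pi_{n-1}$. Hence
\begin{equation}\label{3.5}
\Pi_n=\cK_n\oplus\Pi_{n-1}.
\end{equation}
We prove the following statement, which contains the theorem.

\medskip
\noindent\emph{If \eqref{3.4} holds and $\cU\neq\{0\}$ is a subspace of $\cK_n$ preserved by the $d$ operators $\cL_{1,d+1},\dots,\cL_{d,d+1}$, then $\cU=\cK_n$.}

\subsubsection{The space $\cU$ contains a polynomial $f$ with $f(0)\neq0$}

Choose a nonzero $f\in\cU$ whose lowest homogeneous component $h$ has the smallest possible degree. Suppose that this degree is positive, and let $x_j$ be a variable occurring in $h$. We have $\cD_jx^\alpha=\alpha_j(\alpha_j+\ga_j)x^\alpha/x_j$, so $\cD_jh\neq0$ by \eqref{3.4}. By \eqref{2.2}, the operator $\cL_{j,d+1}-\cD_j$ preserves homogeneous degrees. Thus $\cD_jh$ is the lowest component of $\cL_{j,d+1}f\in\cU$, contrary to the choice of $f$. Hence $f(0)\neq0$.

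\subsubsection{The space $\cU+\Pi_{n-1}$ contains $x_{d+1}^n$}

By \eqref{2.2}, the Jucys--Murphy element $\cJ=\sum_{j=1}^d\cL_{j,d+1}$ equals $(1-|x|)\cD-(\ga_{d+1}+1)\cE$. By \eqref{2.3}, on $\cK_n$ we have
$$\cD=q(\cE),\qquad\text{where }q(k)=\la_n+k(k+\si_1)=\la_n-\la_k.$$
So $\cJ$ agrees on $\cK_n$ with the operator
$$T=(1-|x|)\,q(\cE)-(\ga_{d+1}+1)\cE,$$
and consequently $T$ preserves $\cU$. Put $\mu_k=q(k)-k(\ga_{d+1}+1)$. For every homogeneous polynomial $h$ of degree $k$,
\begin{equation}\label{3.6}
(T-\mu_k)h=-q(k)\,|x|\,h.
\end{equation}
Consider
$$R=(T-\mu_1)(T-\mu_2)\cdots(T-\mu_n).$$
If $1\leq k\leq n$, we apply $T-\mu_k,\dots,T-\mu_n$ to $h$ in this order. By \eqref{3.6} the result is $\pm q(k)\cdots q(n)|x|^{n-k+1}h$, which is zero because $q(n)=0$. Thus $R$ annihilates all homogeneous components of $f$ except the constant one, and
$$Rf=f(0)\,R(1).$$
It follows that $R(1)\in\cU$. By \eqref{3.6}, each factor of $R$ sends $|x|^k$ to $-q(k)|x|^{k+1}$ plus a multiple of $|x|^k$. Therefore
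$$R(1)\equiv q(0)\cdots q(n-1)\,(-|x|)^n\equiv q(0)\cdots q(n-1)\,x_{d+1}^n\pmod{\Pi_{n-1}},$$
and the coefficient is nonzero by \eqref{3.4}.

\subsubsection{The space $\cU+\Pi_{n-1}$ is all of $\Pi_n$}

The space $\cW=\cU+\Pi_{n-1}$ is preserved by every $\cL_{j,d+1}$. We show by descending induction on $m$ that
$$x_{d+1}^m\Pi_{n-m}\subset\cW,\qquad m=n,n-1,\dots,0.$$
The case $m=n$ has just been proved. Assume the inclusion for some $m\geq1$, and let $g\in\Pi_{n-m}$. The Leibniz rule gives
$$\cL_{j,d+1}(x_{d+1}^mg)=m(m+\ga_{d+1})\,x_{d+1}^{m-1}x_jg+x_{d+1}^m\tilde g,$$
where $\tilde g=\cL_{j,d+1}g-2mx_j\pd_jg-m(\ga_j+1)g\in\Pi_{n-m}$. By \eqref{3.4} and the induction hypothesis, $x_{d+1}^{m-1}x_jg\in\cW$ for $j=1,\dots,d$. Together with $x_{d+1}^{m-1}\in\Pi_{n-1}$, these polynomials span $x_{d+1}^{m-1}\Pi_{n-m+1}$, which completes the induction.

For $m=0$ we obtain $\cU+\Pi_{n-1}=\Pi_n$. Since $\cU\subset\cK_n$, equation \eqref{3.5} forces $\cU=\cK_n$. This proves the statement, and with it the theorem. \qed

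\section{Exceptional parameters}\label{se4}

This section is not needed for the theorem. The quotient $\Pi_n/\Pi_{n-1}$ is an $\fA_d(\ga)$-module for every $\ga$, even when the polynomials \eqref{3.2} are undefined. We show that, for $d\geq2$ and $n\geq1$, \emph{it is irreducible if and only if \eqref{3.4} holds, that is, if and only if}
$$(n+\ga_1+\cdots+\ga_{d+1}+d)_n\prod_{i=1}^{d+1}(\ga_i+1)_n\neq0.$$
In particular, the conditions on $\si_2,\dots,\si_d$ in \eqref{3.1} concern the Jacobi basis and play no role in irreducibility.

If \eqref{3.4} holds, then $\Pi_n/\Pi_{n-1}\cong\cK_n$ by \eqref{3.5}, and Section~\ref{ss3.2} applies.

Suppose next that $\ga_i=-m$ for some $i\leq d+1$ and $1\leq m\leq n$. The operators $\cL_{k,l}$ with $k,l\neq i$ commute with multiplication by $x_i$. For the others, \eqref{2.1} gives
$$\cL_{i,l}(x_i^mg)\equiv m(m+\ga_i)\,x_lx_i^{m-1}g=0\pmod{x_i^m}.$$
So $x_i^m\Pi_{n-m}$ is a submodule of $\Pi_n$. Its image in $\Pi_n/\Pi_{n-1}$ consists of the forms of degree $n$ divisible by the $m$th power of a fixed nonzero linear form. This image is nonzero, and it is proper because $d\geq2$.

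Finally, suppose that $(\ga_1+1)_n\neq0$ and $\la_k=\la_n$ for some $0\leq k<n$. Then
$$S=\prod_{j=k+1}^n(\cL-\la_j)=\prod_{j=k}^{n-1}(\cL-\la_j).$$
By \eqref{2.4}, the first expression maps $\Pi_n$ into $\Pi_k$, and the second maps $\Pi_{n-1}$ into $\Pi_{k-1}$. Since $S$ commutes with $\fA_d(\ga)$, it induces a homomorphism of modules
$$\Pi_n/\Pi_{n-1}\longrightarrow\Pi_k/\Pi_{k-1}.$$
From $(\cL-\la_j)x_1^j=j(j+\ga_1)x_1^{j-1}$ we see that $Sx_1^n$ is a nonzero multiple of $x_1^k$, so the homomorphism is not zero. Its target has smaller dimension than its source, because $d\geq2$. Its kernel is therefore a nonzero proper submodule. \qed

\begin{thebibliography}{99}

\bibitem{DGVV} H.~De Bie, V.~X.~Genest, W.~van de Vijver and L.~Vinet, \emph{A higher rank Racah algebra and the $\Zset_2^n$ Laplace--Dunkl operator}, J. Phys. A 51 (2018), 025203; arXiv:1610.02638.

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.

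\bibitem{HR} D.~F.~Holt and S.~Rees, \emph{Testing modules for irreducibility}, J. Austral. Math. Soc. Ser. A 57 (1994), 1--16.

\bibitem{HB} H.-W.~Huang and S.~Bockting-Conrad, \emph{Finite-dimensional irreducible modules of the Racah algebra at characteristic zero}, SIGMA 16 (2020), 018; arXiv:1910.11446.

\bibitem{I1} P.~Iliev, \emph{The generic quantum superintegrable system on the sphere and Racah operators}, Lett. Math. Phys. 107 (2017), 2029--2045.

\bibitem{I2} P.~Iliev, \emph{Symmetry algebra for the generic superintegrable system on the sphere}, J. High Energy Phys. 2018, no.~2, 044; arXiv:1712.06422.

\bibitem{JK} C.~Jackson and T.~Kerler, \emph{The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$}, Adv. Math. 228 (2011), 1689--1717; arXiv:0912.2114.

\bibitem{KMP1} E.~G.~Kalnins, W.~Miller, Jr. and S.~Post, \emph{Wilson polynomials and the generic superintegrable system on the 2-sphere}, J. Phys. A 40 (2007), 11525--11538.

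\bibitem{KMP2} E.~G.~Kalnins, W.~Miller, Jr. and S.~Post, \emph{Two-variable Wilson polynomials and the generic superintegrable system on the 3-sphere}, SIGMA 7 (2011), 051.

\bibitem{KMT} E.~G.~Kalnins, W.~Miller, Jr. and M.~V.~Tratnik, \emph{Families of orthogonal and biorthogonal polynomials on the $N$-sphere}, SIAM J. Math. Anal. 22 (1991), 272--294.

\bibitem{LTV} A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Verma Howe duality and LKB representations}, arXiv:2207.09124.

\bibitem{MPW} W.~Miller, Jr., S.~Post and P.~Winternitz, \emph{Classical and quantum superintegrability with applications}, J. Phys. A 46 (2013), 423001.

\end{thebibliography}

\end{document}
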